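\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\spr}{\mathrm{spr}}
\newcommand{\rad}{\mathrm{rad}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
{\Large\bf Odd transgression chains and the radius of convergence of the logarithmic signature}
\vskip 15mm
\begin{center}{\bf Abstract}\end{center}
{\small Given a weakly geometric rough path in $\IR^d$ with signature $S$, we determine the radius of convergence of the Lie series $\log S$. The problem reduces to signatures which are not proper powers. For these, the radius is shown to be the infimum of the sizes of all constant connections whose parallel transport along the path has a negative eigenvalue. For the Hilbert--Schmidt norm this number is computed by an explicit family of compact operators, and for a rectifiable path it lies between $\pi/\mathrm{length}$ and $\pi/\mathrm{chord}$. We also prove a converse to Magnus' non-resonance criterion. The obstruction to convergence is the Chen integral of an odd transgression chain.}
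\end{titlepage}

Let $X:[0,1]\to V:=\IR^d$ be a continuous path of bounded variation, or more generally a weakly geometric rough path, with its signature
$$
S=\sum_{n=0}^\infty S_n,\qquad S_n=\int_{0\le t_1\le\dots\le t_n\le 1}dX(t_1)\otimes\cdots\otimes dX(t_n),
$$
and let $L=\sum_nL_n:=\log S$, which is a Lie series \cite{chen}. A linear map $A$ from $V$ to the bounded operators on a Banach space can be read as a connection with constant coefficients. Its parallel transport along $X$ is $A(S)=\sum_nA(S_n)$, and formally
\begin{align}\label{magnus}
A(S)=\exp\Big(\sum_{n=1}^\infty A(L_n)\Big).
\end{align}
The exponent is the \emph{Magnus series} of $A$. If $X$ consists of two segments, it is the Baker--Campbell--Hausdorff series. While the $S_n$ decay factorially, the $L_n$ usually do not, and the range of validity of (\ref{magnus}) is measured by the radius of convergence $R(L)$ of $\sum_n\|L_n\|z^n$.

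Much is known about lower bounds. Magnus \cite{magnus} observed that the logarithm can be continued until two of its eigenvalues differ by a nonzero multiple of $2\pi\ii$, an event which we call a \emph{resonance}. For a path of length $\ell$, the Magnus series converges if $\ell\|A\|<2$ \cite{mo}, and on a Hilbert space if $\ell\|A\|<\pi$ \cite{mn,casas}. For every rough path one has $R(L)>0$ \cite{cl}. Lakos \cite{lakos} has developed such estimates systematically from the resolvents $(\lambda+S)^{-1}$, and has shown that they are sharp in particular cases, such as the Baker--Campbell--Hausdorff series with the $\ell^1$-norm.

Upper bounds are harder, because a resonance need not produce a singularity. Whether it does depends on the Jordan form of the parallel transport \cite{mn,casas}. For example, $\log S^m=mL$ has the same radius as $L$, although its resonances occur earlier. Lyons and Sidorova \cite{ls} initiated the study of $R(L)$, proved that it is finite for two classes of paths, and conjectured that segments are the only reduced paths of bounded variation with $R(L)=\infty$. Boedihardjo, Geng and Wang \cite{bgw} noted that conjugates of segments have to be allowed, and showed that $R(L)=\infty$ forces certain oscillatory integrals along $X$ to vanish. Entire logarithmic signatures of paths of bounded variation have since been classified by Boguslavskaya \cite{bog}. These works concern the finiteness of $R(L)$. To our knowledge its value has remained open beyond special examples, even for piecewise linear paths.\vspace{2mm}

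In this paper we determine $R(L)$ for every weakly geometric rough path in $\IR^d$. Call $S$ \emph{primitive} if it is not a proper power of a signature. By Lemma \ref{roots} below, either all real powers of $S$ are signatures and $R(L)=\infty$, or $S$ is a power of a primitive signature, whose logarithm has the same radius. So let $S$ be primitive. Our main results, Theorems \ref{main}, \ref{main2} and \ref{main3}, state the following:
\begin{itemize}
\item[i)] For a class of tensor norms which includes the projective and the Hilbert--Schmidt norm,
$$
R(L)=\inf\big\{|A|:\ A(S)\text{ has a negative eigenvalue}\big\}.
$$
Here $|A|$ is the size of $A$ (Definition \ref{size}), which for the projective norm is just $\|A\|$.
\item[ii)] For the Hilbert--Schmidt norm it suffices to use matrices, and $R(L)^{-2}$ is the supremum of the spectral radii of an explicit family of compact operators. If $X$ has finite length, one has the sharp bounds
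$$
\frac{\pi}{\mathrm{length}(X)}\le R(L)\le\frac{\pi}{|X(1)-X(0)|}.
$$
\item[iii)] For each matrix connection $A$, the first resonance of the family $zA$, $z\in\IC$, marks exactly the common disc of convergence of the Magnus series of all block triangular connections with diagonal blocks $A$.
\end{itemize}

The method has parallels with the construction of the odd Chern character in entire cyclic homology by Cacciatori and G\"uneysu \cite{cg}, which builds on \cite{gjp}. They work with chains having one marked slot,
\begin{align}\label{marked}
\sum_{k=1}^n\mathcal A^{\otimes(k-1)}\otimes\mathcal B\otimes\mathcal A^{\otimes(n-k)}.
\end{align}
A growth estimate allows them to sum over $n$, and the Chen integral of the sum is a parallel transport with one insertion. The remaining boundary term comes from a Maurer--Cartan form $g^{-1}dg$ and becomes trivial after passing to a closure. We borrow their notation, and our argument has loosely analogous steps. If the logarithm converges across a resonance, then the Chen integrals of a large family of chains of the form (\ref{marked}) vanish (Proposition \ref{vanish}). This extends the line integral identities of \cite{ls,bgw}. The main new point is that for a primitive signature they cannot all vanish (Proposition \ref{nonvanish}), which we prove by trivializing a Maurer--Cartan form in the closure of an algebra of iterated integrals.

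\section{Tensor series and constant connections}

Let $e_1,\dots,e_d$ be the standard basis of $V$ and put $W:=V\otimes\IC$. We work in the algebra of tensor series
$$
\mathscr T:=\prod_{n=0}^\infty W^{\otimes n},
$$
whose product is written by juxtaposition. For a word $u=i_1\cdots i_n$ put $e_u:=e_{i_1}\cdots e_{i_n}$. Given $a\in\mathscr T$, we denote its component of degree $n$ by $a_n$ and its coefficient at $e_u$ by $a^u$.

We fix norms on the $W^{\otimes n}$, the one on $W^{\otimes0}=\IC$ being the modulus, such that
\begin{itemize}
\item they are invariant under complex conjugation and under permutations of the factors,
\item one has $\|a\otimes b\|\le\|a\|\|b\|$, and the same inequality holds for the dual norms.
\end{itemize}
It follows that $\|a\otimes b\|=\|a\|\|b\|$, and that two such families of norms differ in degree $n$ at most by a factor $C^n$. Examples are the $\ell^q$-norms of the coefficients, where $q=2$ gives the \emph{Hilbert--Schmidt norm}. Another example is the \emph{projective norm} induced by a norm on $V$, that is, the infimum of $\sum_j|z_j||v^j_1|\cdots|v^j_n|$ over all representations $a=\sum_jz_jv^j_1\cdots v^j_n$ with $z_j\in\IC$, $v^j_k\in V$.

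For $r>0$ we get the unital Banach algebra
$$
\mathscr T_r:=\Big\{a\in\mathscr T:\ \|a\|_r:=\sum_n\|a_n\|r^n<\infty\Big\}.
$$
The spectrum of $a$ in $\mathscr T_r$ is denoted by $\sigma_r(a)$, and the radius of convergence of $\sum_n\|a_n\|z^n$ by $R(a)$. The holomorphic functional calculus in $\mathscr T_r$ agrees with formal substitution into the Taylor series at $a_0$, since it commutes with the truncation homomorphisms.

\begin{Definition}\label{size}
A \emph{connection} on a complex Banach space $H$ is a linear map $A$ from $W$ to the bounded operators on $H$. It is extended to tensors by $A(e_{i_1}\cdots e_{i_n}):=A(e_{i_1})\cdots A(e_{i_n})$. Its \emph{size} $|A|$ is the least $r\ge0$ with
$$
\|A(a)\|\le r^n\|a\|\quad\text{for all $n\ge1$, $a\in W^{\otimes n}$.}
$$
For $a\in\mathscr T$ we put $A(a):=\sum_nA(a_n)$, provided that this series converges absolutely.
\end{Definition}

The size is always finite, and for the projective norm it equals $\sup\{\|A(v)\|:v\in V,|v|\le1\}$. The series $a$ for which $A(a)$ is defined form an algebra which is closed under $\exp$, and $A$ respects products and exponentials.

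\begin{Lemma}\label{spec} Let $r>0$.\\
a) For all $a\in\mathscr T_r$ the set $\sigma_r(a)$ is connected and contains $a_0$. If $a$ is real, it is invariant under complex conjugation.\\
b) There is a connection $A_r$ with $|A_r|\le r$ such that, for all $a\in\mathscr T_r$, every boundary point of $\sigma_r(a)$ is an eigenvalue both of $A_r(a)$ and of its transpose.
\end{Lemma}

\begin{proof}
a) A series with nonzero constant term is invertible in $\mathscr T$. Hence $0$ and $1$ are the only idempotents, and the Riesz projections show that spectra are connected. The map $a\mapsto a_0$ is a character, and complex conjugation is an antilinear automorphism of $\mathscr T_r$.\\
b) On $H:=\mathscr T_r\oplus\mathscr T_r^*$ put $A_r(a)(x,\phi):=(ax,\phi(\,\cdot\,a))$. This is a contractive representation of $\mathscr T_r$. If $\mu$ is a boundary point of $\sigma_r(a)$, then $a-\mu$ is a noninvertible limit of invertible elements, so it has no one-sided inverse. Thus $(a-\mu)\mathscr T_r$ and $\mathscr T_r(a-\mu)$ are not dense, and are annihilated by nonzero functionals $\psi$ and $\phi$, respectively. Then $(0,\phi)$ is an eigenvector of $A_r(a)$, and $\psi$, applied to the first summand, is an eigenvector of the transpose.
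\end{proof}

\section{The group of signatures and its primitive elements}

Let $G\subset\mathscr T$ be the group of exponentials of complex Lie series. We recall from \cite{reut} that these are exactly the group-like elements for the coproduct which makes the $e_i$ primitive, and that $(g^{-1})_n$ is obtained from $(-1)^ng_n$ by reversing the order of the factors. In particular, $\|(g^{-1})_n\|=\|g_n\|$. We give $G$ the topology of coefficientwise convergence.

Fix $p\ge1$. A \emph{control} is a continuous function $w(s,t)\ge0$, $0\le s\le t\le1$, with $w(s,t)+w(t,t')\le w(s,t')$.

\begin{Definition}
A \emph{curve} is a map $Y:[0,1]\to G$ with $Y(0)=1$ such that, for some control $w$, the increments $Y(s,t):=Y(s)^{-1}Y(t)$ satisfy
\begin{align}\label{decay}
\|Y_n(s,t)\|^p\le w(s,t)^n/n!\quad\text{for all $n\ge1$, $s\le t$.}
\end{align}
We denote by $U_\varepsilon$ the set of endpoints $Y(1)$ of curves having a control with $w(0,1)\le\varepsilon$. The set of endpoints of real curves is denoted by $\mathscr S$, and its elements are called \emph{signatures}. A signature is \emph{primitive} if it is not of the form $g^m$ with $g\in\mathscr S$, $m\ge2$.
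\end{Definition}

By Lyons' extension theorem \cite{lyons,fv} and Stirling's formula, the real curves are precisely the maps which assign to $t$ the signature over $[0,t]$ of a weakly geometric $p$-rough path. For $p=1$ these are the continuous paths of bounded variation. With $\delta_za:=\sum_nz^na_n$ one has
\begin{align}\label{sets}
U_\varepsilon U_{\varepsilon'}\subset U_{2^p(\varepsilon+\varepsilon')},\qquad \delta_zY(s,t)\in U_{|z|^pw(s,t)},\qquad \exp(ze_i)\in U_{\|ze_i\|^p}\qquad(z\in\IC).
\end{align}
For the first inclusion one concatenates the curves and uses $x^ky^{n-k}/(k!(n-k)!)\le(x+y)^n/n!$ and $n+1\le2^n$. The other two statements are immediate. As curves can also be reversed, $\mathscr S$ is a group. It is contained in every $\mathscr T_r$.

\begin{Notation}
Given $S\in\mathscr S\setminus\{1\}$ we put $L:=\log S$ and $S^a:=\exp(aL)$, $a\in\IC$. Let $k$ be the lowest degree with $L_k\ne0$, so that $L_k=S_k$. We fix a linear functional $\tau$ on $\mathscr T$ with real coefficients which depends only on the component of degree $k$ and satisfies $\tau(L_k)=1$. Then
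\begin{align}\label{tau}
\tau(S^ag)=\tau(g)+a\quad\text{for all $g\in G$, $a\in\IC$.}
\end{align}
\end{Notation}

We use the uniqueness theorem of Hambly and Lyons \cite{hl} and Boedihardjo, Geng, Lyons and Yang in the following form \cite[Section 4]{bgly}: \emph{every $g\in\mathscr S\setminus\{1\}$ is the endpoint of an injective real curve, which is unique up to reparametrization.} Let $[1,g]$ be its image, put $[1,1]:=\{1\}$, and call $[g,h]:=g[1,g^{-1}h]$ the \emph{arc} from $g$ to $h$. By uniqueness, two arcs starting at the same point intersect in a common initial piece. By induction, a concatenation of nondegenerate arcs is therefore an arc as soon as consecutive ones meet only in their common endpoint.

Call $S\neq 1$ \emph{cyclically reduced} if the arcs $S^j[1,S]$, $j\in\IZ$, concatenate to an injective map
$$
\Gamma:\IR\longrightarrow\mathscr S,\qquad\Gamma(0)=1,\quad\Gamma(t+1)=S\Gamma(t).
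$$
The following lemma is the usual construction of the axis of an automorphism of a tree (cf.\ \cite{cm}).

\begin{Lemma}\label{roots}
Let $S\in\mathscr S\setminus\{1\}$ and $P:=\{a\in\IR:S^a\in\mathscr S\}$.\\
a) $S$ is conjugate in $\mathscr S$ to a cyclically reduced signature.\\
b) If $S$ is cyclically reduced, then $S^a\in\Gamma(\IR)$ for all $a\in P$.\\
c) Either $P=\IR$ and $R(L)=\infty$, or $P=\frac1m\IZ$ for some $m\ge1$ and $S^{1/m}$ is primitive. In particular, $P=\IZ$ if $S$ is primitive.
\end{Lemma}

\begin{proof}
a) Write $[1,S]\cap[1,S^{-1}]=[1,c]$ and order $[1,S]$ from $1$ to $S$. Left multiplication by $S$ maps $[1,c]$ continuously onto the final piece $[Sc,S]$ of $[1,S]$, and it has no fixed point. The intermediate value theorem gives $Sc>c$. Since $[1,S]\cap[S,S^2]=[Sc,S]$, the arcs $[c,Sc]$ and $S[c,Sc]$ meet only in $Sc$. So $c^{-1}Sc$ is cyclically reduced.\\
b) By (\ref{tau}) the function $\tau(\Gamma(t))-t$ is periodic, so $\Gamma$ is a homeomorphism onto a closed subset of $G$. We claim that
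\begin{align}\label{axis}
\Gamma(\IR)=\{x\in\mathscr S:x\in[S^{-1}x,Sx]\}.
\end{align}
The inclusion $\subset$ is clear. Given $x\in\mathscr S\setminus\Gamma(\IR)$, let $y$ be the first point of $[x,1]$ on $\Gamma(\IR)$. Then $[S^{-1}x,Sx]$ is the concatenation of $S^{-1}[x,y]$, $[S^{-1}y,Sy]\subset\Gamma(\IR)$ and $S[y,x]$. If $x$ were on $S^{\pm1}[x,y]$, then $[x,S^{\pm1}y]$ would meet $\Gamma(\IR)$ only in $S^{\pm1}y$. But this arc is the concatenation of $[x,y]$ and $[y,S^{\pm1}y]$. This proves (\ref{axis}). The right hand side of (\ref{axis}) contains $1$ and is invariant under left multiplication by $S^a$, $a\in P$, which gives b).\\
c) Conjugation in $\mathscr S$ changes neither $P$ nor $R(L)$, so we may assume that $S$ is cyclically reduced. The group $P$ contains $\IZ$. If it is discrete, then $P=\frac1m\IZ$, and $S^{1/m}$ is primitive because roots in $G$ are unique. Otherwise $P$ is dense. As $\Gamma(\IR)$ is closed, b) then gives $S^a=\Gamma(t(a))$ for all $a\in\IR$, with $t(a)\to0$ as $a\to0$. By (\ref{decay}), for every $r$ there is an $a\ne0$ with $\|S^a-1\|_r<1$, so that $aL\in\mathscr T_r$.
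\end{proof}

\section{Chen integrals of polynomial forms}

From now on we fix a real curve $t\mapsto S(t)$ with endpoint $S=S(1)\ne1$.

By a \emph{polynomial} we mean a linear functional on $\mathscr T$ which depends on finitely many coefficients. It is determined by its restriction to $G$, as one sees by differentiating its values at $\exp(z_1e_{i_1})\cdots\exp(z_ne_{i_n})$. Since the elements of $G$ are group-like, these restrictions form an algebra $\mathscr P$ under the pointwise product (the shuffle algebra). It carries the derivations
$$
D_iF(g):=F(ge_i)=\frac{d}{dz}\Big|_{z=0}F\big(g\exp(ze_i)\big).
$$
A \emph{form} is a $d$-tuple of functions, written $\omega=\sum_i\omega_idx^i$, and we put $DF:=\sum_iD_iF\,dx^i$. For every form $\omega$ with coefficients in $\mathscr P$ there is a unique polynomial $I\omega$ with
$$
I\omega(1)=0,\qquad DI\omega=\omega,
$$
namely $I\omega(e_ue_i):=\omega_i(e_u)$. For a path of bounded variation, $I\omega(S)$ is the Chen integral $\sum_i\int_0^1\omega_i(S(t))\,dX^i(t)$.

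For a rough path this integral is not controlled by the values of $\omega$ on the curve. It is controlled by the values on each of the complex thickenings
$$
K_\varepsilon:=\{S(t)b:\ t\in[0,1],\ b\in U_\varepsilon\}\supset K_0=S([0,1]).
$$

\begin{Lemma}\label{mean}
For every $\varepsilon>0$ there are $\varepsilon'\in(0,\varepsilon)$ and $C>0$ such that
$$
\sup_{K_{\varepsilon'}}|F-F(1)|\le C\max_i\sup_{K_\varepsilon}|D_iF|\quad\text{for all $F\in\mathscr P$.}
$$
\end{Lemma}

\begin{proof}
Put $\varepsilon':=2^{-p-1}\varepsilon$, so that $U_{\varepsilon'}U_{\varepsilon'}\subset U_\varepsilon$. It suffices to prove, for every curve $Y$ with $w(0,1)\le M$, that
\begin{align}\label{claim}
|F(Y(1))-F(1)|\le Cm,\qquad m:=\sup\big\{|D_iF(Y(t)b)|:\ 1\le i\le d,\ t\in[0,1],\ b\in U_{\varepsilon'}\big\},
\end{align}
where here and below $C$ depends only on $M,\varepsilon,p,d$ and the norms. Indeed, one applies (\ref{claim}) first to $F$ and the curve $S(\cdot)$ stopped at $t$, and then to $F(S(t)\,\cdot\,)$ and a curve which has $w(0,1)\le\varepsilon'$ and ends in $b\in U_{\varepsilon'}$.

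Let $\kappa:=\lfloor p\rfloor$. By (\ref{sets}) there is a $\theta>0$ with
$$
U_\theta\exp(z_1e_{i_1})\cdots\exp(z_le_{i_l})\subset U_{\varepsilon'}\quad\text{whenever $0\le l<\kappa$ and $|z_j|\le\theta$.}
$$
Cauchy's inequality in the $z_j$ gives $|F(Y(s)be_u)|\le Cm$ for $b\in U_\theta$ and all words $u$ of length between $1$ and $\kappa$. Taking $b=\delta_zY(s,t)$ with $|z|^pw(s,t)\le\theta$, and applying Cauchy's inequality in $z$, we get for these words
\begin{align}\label{cauchy}
\big|F\big(Y(s)Y_n(s,t)e_u\big)\big|\le Cm\,\big(w(s,t)/\theta\big)^{n/p}\quad\text{for all $n\ge0$.}
\end{align}
Put $\Xi(s,t):=\sum_{l=1}^\kappa F(Y(s)Y_l(s,t))$. For $s\le s'\le t$, the identity $Y(s,t)=Y(s,s')Y(s',t)$ shows that
$$
\Xi(s,s')+\Xi(s',t)-\Xi(s,t)=\sum_{l=1}^\kappa\sum_{n>\kappa-l}F\big(Y(s)Y_n(s,s')Y_l(s',t)\big).
$$
Assume $w(s,t)\le\theta/2$. By (\ref{decay}) and (\ref{cauchy}), the last expression is bounded by $Cm\,w(s,t)^\alpha$ with $\alpha:=(\kappa+1)/p>1$, and $|\Xi(s,t)|\le Cm$.

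We conclude with Young's argument. A partition of $[s,t]$ into $j+1$ intervals has two adjacent intervals whose union has control at most $2w(s,t)/j$. Merging them changes the Riemann sum of $\Xi$ by at most $Cm\,j^{-\alpha}$. Hence all Riemann sums of $\Xi$ over $[s,t]$ are bounded by $Cm$. They converge to $F(Y(t))-F(Y(s))$ as the mesh tends to $0$, because $F$ is a polynomial and so the increments of $F\circ Y$ differ from $\Xi$ by $O(w^\alpha)$, with a constant that may depend on $F$. Finally, $[0,1]$ splits into at most $2M/\theta+1$ intervals of control at most $\theta/2$. This proves (\ref{claim}).
\end{proof}

For $\varepsilon>0$ let $\mathscr P_\varepsilon$ be the closure of $\mathscr P$ in the bounded functions on $K_\varepsilon$. By Lemma \ref{mean}, the functional $\omega\mapsto I\omega(S)$ extends continuously to forms with coefficients in $\mathscr P_\varepsilon$. We denote the extension by $\int\omega$. It is compatible with shrinking $\varepsilon$.

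Let $\mathscr H$ be the algebra of functions on $\bigcup_MU_M$ which are limits of polynomials, uniformly on each $U_M$. By (\ref{sets}) and Cauchy's inequality, the derivatives of the polynomials then converge in the same sense. So the $D_i$ act on $\mathscr H$, and
\begin{align}\label{stokes}
\int DF=F(S)-F(1)\quad\text{for all $F\in\mathscr H$.}
\end{align}
By (\ref{decay}), the algebra $\mathscr H$ contains all matrix coefficients of $g\mapsto A'(g)cA(g^{-1})$, where $A,A'$ are connections and $c$ is a bounded operator between the underlying spaces.

\begin{Definition}
A polynomial $f$ is called \emph{invariant} if $f(Sg)=f(g)$ for all $g\in G$. The algebra of invariant polynomials is denoted by $\mathscr F$, and its closure in $\mathscr P_\varepsilon$ by $\mathscr F_\varepsilon$.
\end{Definition}

\begin{Lemma}\label{inv}
a) Every $f\in\mathscr F$ satisfies $f(S^ax)=f(x)$ and $f(Lx)=0$ for all $a\in\IC$, $x\in\mathscr T$.\\
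b) $\mathscr F$ is stable under the $D_i$. It contains the $D_i\tau$, and all coefficients of $\Pi(g):=S^{-\tau(g)}g$ and of $\Pi(g)^{-1}$.\\
c) If $\omega$ has coefficients in $\mathscr F$ and $\int\omega=0$, then $I\omega\in\mathscr F$.
\end{Lemma}

\begin{proof}
a) For $x\in G$, the function $a\mapsto f(S^ax)$ is a periodic polynomial, hence constant. This extends to $x\in\mathscr T$, and we can differentiate at $a=0$.\\
b) Left and right multiplications commute, and (\ref{tau}) gives $D_i\tau(Sg)=D_i\tau(g)$ and $\Pi(Sg)=\Pi(g)$.\\
c) The polynomial $g\mapsto I\omega(Sg)-I\omega(g)$ vanishes at $1$ and is annihilated by $D$, so it is zero.
\end{proof}

\section{Odd transgression chains and their Chen integrals}

Let $A$ be a connection on $H$. Assume we are given $N\in\IN$, an operator $c$ of finite rank on $H$, and $j\in\{1,\dots,d\}$. Let $E_N:=\bigoplus_{n\le N}W^{\otimes n}$, and let $T$ be the connection on $E_N$ given by left multiplication followed by truncation. We set
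$$
\mathcal A:=A\otimes1+1\otimes T,\qquad\mathcal B(e_i)x:=\delta_{ij}\,(cx)\otimes1\in H\otimes E_N\quad(x\in H).
$$

\begin{Definition}
The connection
$$
\tilde A:=\begin{pmatrix}\mathcal A&\mathcal B\\0&A\end{pmatrix}\quad\text{on $(H\otimes E_N)\oplus H$}
$$
is called an \emph{elementary extension} of $A$. The upper right block of $\tilde A(a)$ is denoted by $\mathrm{Ch}^-(a)$, and $\mathrm{Ch}^-$ is called the associated \emph{odd transgression chain}.
\end{Definition}

As in (\ref{marked}), the restriction of $\mathrm{Ch}^-$ to $W^{\otimes n}$ is
$$
\mathrm{Ch}^-_n=\sum_{k=1}^n\mathcal A^{\otimes(k-1)}\otimes\mathcal B\otimes A^{\otimes(n-k)},
$$
where the operator coefficients are composed. If $E_N$ is ordered by decreasing degree, then $\tilde A$ is block upper triangular with all diagonal blocks equal to $A$.

\begin{Definition}
Assume that the Magnus series $\Omega:=A(L)$ converges absolutely. A \emph{resonance} of $A$ is a pair of nonzero vectors $\psi\in H^*$, $\xi\in H$ with
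$$
\psi\circ\Omega=\mu_1\psi,\qquad\Omega\xi=\mu_2\xi,\qquad\mu_1-\mu_2\in2\pi\ii\IZ\setminus\{0\}.
$$
Given a resonance and an operator $c$ of finite rank, we define $h_c\in\mathscr H$ by
$$
h_c(g):=\psi\big(A(g)\,c\,A(g^{-1})\xi\big).
$$
\end{Definition}

\begin{Proposition}\label{vanish}
a) If $|A|<R(L)$, then the Magnus series of every elementary extension of $A$ converges absolutely.\\
b) Assume that the Magnus series of every elementary extension of $A$ converges absolutely. Then for every resonance of $A$ one has
\begin{align}\label{zero}
\int f\,h_c\,dx^j=0\quad\text{for all $f\in\mathscr F$, all $c$ of finite rank and all $j$.}
\end{align}
\end{Proposition}

\begin{proof}
a) Pick $r$ with $|A|<r<R(L)$. It suffices to show that
\begin{align}\label{growth}
\|\tilde A(a)\|\le C(n+1)^{N+1}r^n\|a\|\quad\text{for all $n$ and $a\in W^{\otimes n}$.}
\end{align}
Write $c=\sum_\iota y_\iota(\cdot)x_\iota$ as a finite sum. Consider the matrix coefficient $(y\otimes f)(\mathrm{Ch}^-_n(\cdot)x)$, where $x\in H$, $y\in H^*$ are unit vectors and $f$ belongs to a fixed basis of $E_N^*$. Expand $c$ and every factor $\mathcal A$. Terms with more than $N$ factors $T$ vanish, so at most $C(n+1)^{N+1}$ terms remain. Up to a permutation, each of them is the tensor product of a homogeneous component of $f$, the $j$-th coordinate on $W$, and homogeneous components of $y(A(\cdot)x_\iota)$ and $y_\iota(A(\cdot)x)$. The degrees of the last two add up to a number between $n-N-1$ and $n-1$. Our assumptions on the norms show that each term has dual norm at most $Cr^n$. The diagonal blocks are estimated in the same way, which proves (\ref{growth}).\\
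b) Choose $N$ so large that $f$ can be read as a functional on $E_N$, and let $\tilde A$ be the extension given by $N,c,j$. We first compute the Chen integral of $\mathrm{Ch}^-$. Define $F\in\mathscr H$ by
$$
F(g):=(\psi\otimes f)\big(\mathrm{Ch}^-(g)A(g^{-1})\xi\big).
$$
One has $D_i\mathrm{Ch}^-(g)=\mathcal A(g)\mathcal B(e_i)+\mathrm{Ch}^-(g)A(e_i)$ and $D_i[A(g^{-1})]=-A(e_i)A(g^{-1})$. Moreover, $\mathcal A(g)=A(g)\otimes T(g)$, since $g$ is group-like. Therefore $DF=fh_c\,dx^j$. Using $A(S)=e^\Omega$, $F(1)=0$ and (\ref{stokes}), we find
\begin{align}\label{transg}
\int f\,h_c\,dx^j=e^{-\mu_2}(\psi\otimes f)\big(\mathrm{Ch}^-(S)\xi\big).
\end{align}
On the other hand, our assumption gives $\tilde A(S)=\exp\tilde A(L)$, so by Duhamel's formula
$$
\mathrm{Ch}^-(S)=\int_0^1e^{s\mathcal A(L)}\,\mathrm{Ch}^-(L)\,e^{(1-s)\Omega}\,ds.
$$
As $L$ is a Lie series, $\mathcal A(L)=\Omega\otimes1+1\otimes T(L)$. So Lemma \ref{inv} a) shows that $(\psi\otimes f)\circ\mathcal A(L)=\mu_1\,\psi\otimes f$. Thus the right hand side of (\ref{transg}) is a multiple of $\int_0^1e^{s(\mu_1-\mu_2)}ds=0$.
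\end{proof}

\begin{Proposition}\label{nonvanish}
If $S$ is primitive, then (\ref{zero}) fails for every resonance of every connection.
\end{Proposition}

\begin{proof}
Assume that (\ref{zero}) holds. Let $\mathscr M\subset\mathscr H$ be the linear span of all $fh_c$ with $f\in\mathscr F$ and $c$ of finite rank. This is an $\mathscr F$-module, and it is stable under the $D_i$, since $D_ih_c=h_{[A(e_i),c]}$. By assumption, $\int\omega=0$ for every form with coefficients in $\mathscr M$. We are going to show that $1$ is a uniform limit of elements of $\mathscr M$ on some $K_{\varepsilon'}$, $\varepsilon'>0$. The same then holds for the functions $D_i\tau\in\mathscr F$, which leads to the contradiction
$$
0=\int D\tau=\tau(S)-\tau(1)=1.
$$
i) Put $\chi:=\exp((\mu_2-\mu_1)\tau)\in\mathscr H$. We claim that
\begin{align}\label{chi}
\chi\mathscr M\subset\mathscr F_\varepsilon\quad\text{for all $\varepsilon>0$.}
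\end{align}
Indeed, $A(\Pi(g))=e^{-\tau(g)\Omega}A(g)$, so that
$$
\chi(g)h_c(g)=\psi\big(A(\Pi(g))\,c\,A(\Pi(g)^{-1})\xi\big).
$$
For $g\in U_M$, the norms of the homogeneous terms of $A(\Pi(g)^{\pm1})$ are bounded by the coefficients of the power series
$$
\exp\Big(\sup_{U_M}|\tau|\sum_n\|A(L_n)\|z^n\Big)\sum_n|A|^n(M^n/n!)^{1/p}z^n,
$$
which converges at $z=1$. So $\chi h_c$ is the uniform limit on $U_M$ of the functions obtained by truncating $\Pi(g)$ and $\Pi(g)^{-1}$. These are invariant polynomials by Lemma \ref{inv} b), which proves (\ref{chi}).\vspace{1mm}

\noindent ii) Next we find $\varepsilon>0$, $u\in\mathscr F$ and $h\in\mathscr M$ with
\begin{align}\label{close}
|u\chi-1|\le1/3,\quad|h-1|\le1/3\quad\text{on $K_\varepsilon$,}\qquad h(S)=h(1).
\end{align}
Let $Z:=\Pi(K_0)$. This is a compact set of real series, and $\Pi:K_0\to Z$ is a quotient map. Every $f\in\mathscr F$ satisfies $f=f\circ\Pi$, and $\mathscr F$ contains the coefficients of $\Pi$. By the Stone--Weierstrass theorem, $\mathscr F$ therefore descends to a dense subalgebra of $C(Z)$.

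If $\Pi(S(s))=\Pi(S(t))$, then $S(t)S(s)^{-1}=S^a$ with $a=\tau(S(t))-\tau(S(s))\in\IR$. The left hand side is a signature and $S$ is primitive, so $a\in\IZ$ by Lemma \ref{roots} c). Hence $\chi$ descends to a continuous map $Z\to U(1)$. By (\ref{chi}), every element of $\mathscr M$ then descends to $Z$ as well. In particular it takes the same value at $S$ and at $1$, since $\Pi(S)=\Pi(1)$.

The closure of $\mathscr M$ in $C(Z)$ is an ideal. It has no common zero: for each $t$ both $\psi\circ A(S(t))$ and $A(S(t)^{-1})\xi$ are nonzero, so $h_c(S(t))\ne0$ for some $c$ of rank one. This ideal is thus all of $C(Z)$. So there are $u\in\mathscr F$ and $h\in\mathscr M$ with $|u\chi-1|\le1/4$ and $|h-1|\le1/4$ on $K_0$. Finally, every $F\in\mathscr H$ satisfies
$$
\sup\{|F(S(t)b)-F(S(t))|:t\in[0,1],\ b\in U_\varepsilon\}\longrightarrow0\quad\text{as $\varepsilon\to0$,}
$$
because this holds for polynomials. We obtain (\ref{close}).\vspace{1mm}

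\noindent iii) Consider the Maurer--Cartan form
$$
\omega_h:=h^{-1}Dh=(u\chi h)^{-1}\,u\chi\,Dh\quad\text{on $K_\varepsilon$.}
$$
By (\ref{chi}) and (\ref{close}), the function $u\chi h$ lies in $\mathscr F_\varepsilon$ and has distance at most $7/9$ from $1$, so it is invertible in $\mathscr F_\varepsilon$. Applying (\ref{chi}) to $D_ih\in\mathscr M$, we see that $\omega_h$ has coefficients in $\mathscr F_\varepsilon$.

Choose polynomials $h_n$ which converge to $h$ uniformly on each $U_M$, and put $P_n:=-\sum_{m=1}^n(1-h_n)^m/m$. Then $P_n\to\log h$ (the principal branch) and $DP_n\to\omega_h$, uniformly on $K_\varepsilon$. In particular,
$$
\int\omega_h=\log h(S)-\log h(1)=0.
$$
Choose forms $\omega^{(n)}$ with coefficients in $\mathscr F$ which converge to $\omega_h$ uniformly on $K_\varepsilon$. Their integrals tend to $0$. After subtracting $(\int\omega^{(n)})D\tau$ we may therefore assume that $\int\omega^{(n)}=0$. Then $I\omega^{(n)}\in\mathscr F$ by Lemma \ref{inv} c). Lemma \ref{mean}, applied to $I\omega^{(n)}-P_n$, shows that
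$$
I\omega^{(n)}\longrightarrow\log h-\log h(1)\quad\text{uniformly on $K_{\varepsilon'}$.}
$$
So $\log h$ belongs to the Banach algebra $\mathscr F_{\varepsilon'}$, and hence so does $h^{-1}=\exp(-\log h)$. It follows that $1=h^{-1}h$ is a uniform limit of elements of $\mathscr M$ on $K_{\varepsilon'}$, as required.
\end{proof}

Combining Proposition \ref{vanish} b) with Proposition \ref{nonvanish}, we obtain:

\begin{Corollary}\label{nores}
Let $S$ be primitive. If the Magnus series of every elementary extension of a connection $A$ converges absolutely, then $A$ has no resonance.
\end{Corollary}

\section{Computation of $R(L)$ and the induced convergence criterion for the Magnus series}

\begin{Theorem}\label{main}
Let $S$ be a primitive signature and $L=\log S$.\\
a) One has
$$
R(L)=\inf_{\lambda>0}R\big((\lambda+S)^{-1}\big)=\inf\big\{|A|:\ A(S)\text{ has a negative eigenvalue}\big\},
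$$
where $A$ runs through all connections.\\
b) If $k\ge1$ is the lowest degree with $S_k\ne0$, then $R(L)\le(4/\|S_k\|)^{1/k}$. If $k=1$, then $R(L)\le\pi/\|S_1\|$.
\end{Theorem}

\begin{proof}
a) Denote the two infima by $R'$ and $R''$. We first show that
\begin{align}\label{strip}
\sigma_r(L)\subset\{\mu\in\IC:|\mathrm{Im}\,\mu|<\pi\}\quad\text{for all $0<r<R(L)$.}
\end{align}
Otherwise, by Lemma \ref{spec} a), the set $\sigma_r(L)$ meets the line $\mathrm{Im}\,\mu=\pi$. The rightmost point $\mu$ of the intersection is a boundary point of $\sigma_r(L)$, and so is $\bar\mu=\mu-2\pi\ii$. By Lemma \ref{spec} b), the connection $A_r$ has a resonance. As $|A_r|<R(L)$, this contradicts Proposition \ref{vanish} a) and Corollary \ref{nores}.

By (\ref{strip}), the set $\sigma_r(S)=\exp\sigma_r(L)$ contains no negative number for $r<R(L)$. This means that $R(L)\le R'$.

The remaining inequalities are the standard resolvent argument. If $|A|<R'$, then $A((\lambda+S)^{-1})$ is an inverse of $\lambda+A(S)$ for all $\lambda>0$, so $R'\le R''$. Now let $r<R''$. If $\sigma_r(S)$ contained a negative number, the smallest one would be a boundary point, hence an eigenvalue of $A_r(S)$, which is impossible. Also $0\notin\sigma_r(S)$. So the principal logarithm of $S$ exists in $\mathscr T_r$, and it equals $L$. Thus $R''\le R(L)$.\\
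b) Let $r<R(L)$. By (\ref{strip}), the element $a:=\tanh(L/4)$ of $\mathscr T_r$ is defined and has spectral radius less than $1$. The component of $a^n$ of degree $kn$ is $(S_k/4)^{\otimes n}$, so $\|a^n\|_r\ge(r^k\|S_k\|/4)^n$. Hence $r^k\|S_k\|<4$.

If $k=1$, pick $y\in W^*$ of norm $1$ with $y(S_1)=\|S_1\|$. The scalar connection $A:=\pi\ii\,y/\|S_1\|$ has size $\pi/\|S_1\|$ and satisfies $A(S)=\exp A(S_1)=-1$, so a) applies.
\end{proof}

For the Hilbert--Schmidt norm, the infimum can be evaluated further. Let $\mathscr K$ be the Hilbert space of all $a\in\mathscr T$ for which $\|a\|_{\mathscr K}^2:=\sum_n(n!)^{1/p}\|a_n\|^2$ is finite. It contains $S$ by (\ref{decay}). Define $\partial_i$ by $(\partial_ia)^u:=a^{ui}$. On the component of degree $n$ of $\mathscr K$ this operator has norm at most $n^{-1/(2p)}$, so it is compact. For $\lambda>0$ we get the compact operators
$$
M^\lambda_i:\mathscr K\longrightarrow\mathscr K,\qquad M^\lambda_ia:=\partial_ia-\frac{a_0}{1+\lambda}\,\partial_iS.
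$$
We write $\spr$ for the spectral radius.

\begin{Theorem}\label{main2}
Let $S$ be a primitive signature, and use the Hilbert--Schmidt norm.\\
a) One has
$$
R(L)^{-2}=\sup_{\lambda>0}\ \spr\Big(\sum_iM^\lambda_i\otimes M^\lambda_i\Big),\qquad R(L)^2=\inf_A\ \spr\Big(\sum_iA(e_i)\otimes\overline{A(e_i)}\Big),
$$
where $A$ runs through the connections on the spaces $\IC^l$, $l\ge1$, for which $A(S)$ has a negative eigenvalue.\\
b) If $S$ is the signature of a path $X$ of Euclidean length $\ell<\infty$, then
$$
\pi/\ell\le R(L)\le\pi/|X(1)-X(0)|.
$$
\end{Theorem}

The passage from Theorem \ref{main} to a) follows the realization theory of noncommutative rational functions, compare \cite{jms}. The lower bound in b) is the argument of \cite{mn,casas} and does not need primitivity.

\begin{proof}
a) Fix $\lambda>0$ and put $F:=(\lambda+S)/(1+\lambda)$, $Q:=F^{-1}$, $M_i:=M_i^\lambda$, $\Phi:=\sum_iM_i\otimes M_i$ and $\beta:=\spr(\Phi)$. For a matrix connection $A$ put $\Psi_A:=\sum_iA(e_i)\otimes\overline{A(e_i)}$. Let $\gamma$ be the infimum of $\spr(\Psi_A)$ over those $A$ for which $A(F)$ is singular. By Theorem \ref{main} a), it suffices to prove that
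$$
\beta^{-1}\le R(Q)^2\le\gamma\le\beta^{-1}.
$$
By definition,
\begin{align}\label{real}
a=a_0F+\sum_i(M_ia)e_i\quad\text{for all $a\in\mathscr K$.}
\end{align}
Multiplying by $Q$ from the left and iterating gives $Q^{i_1\cdots i_n}=(M_{i_1}\cdots M_{i_n}1)_0$. These numbers are real, so $\|Q_n\|^2=\langle\Phi^n(1\otimes1),1\otimes1\rangle$. This proves the first inequality.

The matrix $\Psi_A$ represents the map $x\mapsto\sum_iA(e_i)xA(e_i)^*$. So the sum of $\|A(e_u)\|^2$ over all words of length $n$ is at most $C\|\Psi_A^n\|$. If $\spr(\Psi_A)<R(Q)^2$, the Cauchy--Schwarz inequality shows that $A(Q)$ is defined, and it inverts $A(F)$. This proves the second inequality.

For the third one we may assume $\beta>0$. Let $M_i'$ be the compression of $M_i$ to $E_N$. The $M_i$ are compact and the spectral radius is continuous at compact operators. Hence the spectral radii of both $\sum_iM_i\otimes M_i'$ and $\sum_iM_i'\otimes M_i'$ tend to $\beta$ as $N\to\infty$. For large $N$, let $\zeta$ be an eigenvalue of maximal modulus of the former operator, and put $A(e_i):=M_i'/\zeta$. Then $\spr(\Psi_A)\to\beta^{-1}$, and it remains to see that $A(F)$ is singular.

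An eigenvector $a\in\mathscr K\otimes E_N$ for $\zeta$ is a nonzero series with coefficients in $E_N$ such that $a^u=\sum_iA(e_i)(M_ia)^u$ for all $u$. Apply the map $x\mapsto\sum_uA(e_u)x^u$, which converges by factorial decay, to both sides of (\ref{real}). This gives
$$
\sum_uA(e_u)a^u=A(F)a_0+\sum_uA(e_u)a^u,
$$
so $A(F)a_0=0$. If $a_0$ were zero, we would have $a^u=\sum_iA(e_i)a^{ui}$ for all $u$. Iterating this and using factorial decay would give $a=0$. So $A(F)$ is singular.\\
b) The upper bound is Theorem \ref{main} b). For the lower bound, let $A$ be left multiplication on the Hilbert sum of the $W^{\otimes n}$. Then $\|A(v)\|=|v|$ for $v\in V$, and $\|A(L_n)\|\ge\|L_n\|$. Let $|z|\ell<\pi$ and $Y(z):=(zA)(S)$. For $x\ne0$, the path $t\mapsto(zA)(S(t)^{-1}S)x$ joins $Y(z)x$ to $x$, and its radial projection to the unit sphere has length at most $|z|\ell$. So the angle between $x$ and $Y(z)x$ is at most $|z|\ell<\pi$, and $\lambda+Y(z)$ is bounded below for all $\lambda>0$. Hence no negative number is a boundary point of the spectrum of the invertible operator $Y(z)$, and this spectrum misses $(-\infty,0]$. The principal logarithm of $Y(z)$ is therefore holomorphic for $|z|<\pi/\ell$, and its Taylor coefficients are the $A(L_n)$.
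\end{proof}

We finally turn to the Magnus series of a single connection $A$ on $\IC^l$. Let $\rad(A)$ be the radius of convergence of $\Omega(z):=\sum_nz^nA(L_n)$. It is positive, as $\|S-1\|_r<1$ for small $r$. Put $Y(z):=(zA)(S)$. Call $z\in\IC$ \emph{critical} if there are continuous functions $\mu_1,\mu_2:[0,1]\to\IC$ with $\mu_j(0)=0$ such that $e^{\mu_j(s)}$ is an eigenvalue of $Y(sz)$ for all $s$, and
$$
\mu_1(1)-\mu_2(1)\in2\pi\ii\IZ\setminus\{0\}.
$$
In other words, two eigenvalues of the parallel transport collide after encircling the origin. Let $r(A)$ be the infimum of $|z|$ over all critical $z$. A \emph{triangular extension} of $A$ is a block upper triangular matrix connection all of whose diagonal blocks are equal to $A$. Every such extension is similar to an arbitrarily small perturbation of $A\oplus\cdots\oplus A$.

\begin{Theorem}\label{main3}
Let $S$ be a primitive signature and let $A$ be a connection on $\IC^l$. Then
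$$
\inf\{\rad(\tilde A):\ \tilde A\text{ is a triangular extension of }A\}=r(A).
$$
\end{Theorem}

\begin{proof}
The inequality $\ge$ is Magnus' criterion (cf.\ \cite{magnus,casas}), whose proof we include. As $r(\tilde A)=r(A)$, it suffices to show $\rad(A)\ge r(A)$ for all $A$. Assume otherwise, and let $|z_0|=\rad(A)$. Label the eigenvalues of $\Omega(sz_0)$, $0\le s<1$, continuously as $\mu_j(s)$. The cluster set of $e^{\mu_j(s)}$ as $s\to1$ is a connected subset of the finite spectrum of $Y(z_0)$, so $\mu_j(s)$ has a limit $\mu_j(1)$. Since $z_0$ is not critical, $\exp$ is injective on a neighbourhood of the set of these limits. Applying its inverse to $Y(z)$ gives a holomorphic function near $z_0$ which agrees with $\Omega$ at $sz_0$ for $s<1$ close to $1$. So $\Omega$ continues analytically across every point of its circle of convergence, which is impossible.

For the inequality $\le$, let $|z|$ be smaller than the infimum. For $sz\ne0$, $s\in[0,1]$, every elementary extension of $szA$ is $sz$ times a triangular extension of $A$. By Corollary \ref{nores}, no two eigenvalues of $\Omega(sz)$ differ by a nonzero multiple of $2\pi\ii$. Let $\mu:[0,1]\to\IC$ be continuous with $\mu(0)=0$, such that $e^{\mu(s)}$ is an eigenvalue of $Y(sz)=\exp\Omega(sz)$. The sets
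$$
J_m:=\{s\in[0,1]:\ \mu(s)+2\pi\ii m\text{ is an eigenvalue of }\Omega(sz)\},\quad m\in\IZ,
$$
are then closed and disjoint. They cover $[0,1]$, and only finitely many are nonempty. Hence $J_0=[0,1]$, and $\mu(1)$ is an eigenvalue of $\Omega(z)$. It follows that $z$ is not critical.
\end{proof}

\begin{Remark}
Let $S=\exp(e_1)\exp(\delta e_2)$ with $\delta>0$. The periodic extension of the underlying path is an injective staircase, which does not contain $(e_1+\delta e_2)/m$ for $m\ge2$. So $S$ is primitive by Lemma \ref{roots} b). Letting $\delta\to0$ shows that neither constant in Theorem \ref{main2} b) can be improved.

For $\delta=1$, Theorem \ref{main} gives the growth rate of the Baker--Campbell--Hausdorff series in every $\ell^q$-norm, $1\le q<\infty$. Write $\varphi_\lambda(z):=(e^z-1)/(\lambda+e^z)=\sum_{n\ge1}c_n(\lambda)z^n$. Then
$$
R\big(\log(\exp(e_1)\exp(e_2))\big)=\inf_{\lambda>0}\ \sup\Big\{r>0:\ \lambda^{q/2}\sum_n|c_n(\lambda)|^qr^{nq}<1\Big\}.
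$$
Indeed, the left hand side is less than $\pi$ by Theorem \ref{main} b), and one has
$$
(1+\lambda)(\lambda+S)=(\lambda+\exp e_1)\big(1+\lambda\varphi_\lambda(e_1)\varphi_\lambda(e_2)\big)(\lambda+\exp e_2).
$$
The outer factors are invertible in $\mathscr T_r$ for $r<\pi$. In the geometric series for the inverse $Q$ of the middle factor, every word occurs at most once, so that
$$
\sum_n\|Q_n\|^qr^{nq}=\sum_{j\ge0}\Big(\lambda^{q/2}\sum_n|c_n(\lambda)|^qr^{nq}\Big)^{2j}.
$$
The case $q=1$ and this use of the resolvent are due to Lakos \cite{lakos}.
\end{Remark}

\end{document}
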